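\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{NON-TRIANGULAR DEGENERATE KdV SYSTEMS\\ WITH ANY NUMBER OF COMPONENTS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Non-triangular KdV systems with time-dependent coefficients and a recursion
operator of order two are classified for every number $N$ of components. It is
assumed that the dispersion matrix has rank one, or that its product with the
leading coefficient of the operator is not nilpotent. The systems are built from
right-symmetric algebras and are either autonomous or cylindrical. Cylindrical
ones exist for every $N\ge3$. Point transformations make all the systems
autonomous and leave exactly one for each partition of $N-1$.
\end{abstract}

\section*{INTRODUCTION}

Svinolupov \cite{SV} showed that integrable KdV systems with unit dispersion
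matrix correspond to Jordan algebras. G\"urses and Karasu \cite{GK1,GK2} allowed
the matrix to be degenerate. They reduced the existence of a recursion operator
to algebraic constraints and gave explicit solutions, chiefly with two
components. After the non-autonomous Jordan systems of \cite{GKT}, Turhan
\cite{T1} considered
\begin{equation}\label{sys}
q^i_t=b^i_jq^j_{xxx}+s^i_{jk}(t)q^jq^k_x+y^i_j(t)q^j,\qquad i,j,k=1,\dots,N,
\end{equation}
together with operators
\begin{equation}\label{rec}
R^i_j=z^i_j(t)D^2+a^i_{jk}(t)q^k+h^i_j(x,t)+\big(c^i_{jk}(t)q^k_x+w^i_j(t)\big)D^{-1}.
\end{equation}
Such an $R$ is a recursion operator if
\begin{equation}\label{crit}
R_t=K'R-RK',
\end{equation}
where $K'$ is the Fr\'echet derivative of the right-hand side of (\ref{sys}).
Turhan solved (\ref{crit}) by computer algebra for $N=2$ and $\det b=0$; further
two-component systems are in \cite{T2}. Except for the Ito system \cite{ITO},
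every system listed in \cite{T1} contains a closed scalar equation. We know of no
classification for general $N$.

Here we solve (\ref{crit}) for all $N\ge2$ and systems without closed
subsystems. Some restriction of this kind is needed for a finite list, since the
KdV equation over any commutative associative algebra has an operator
(\ref{rec}). We work locally over $\C$, with holomorphic coefficients.

An autonomous system is \emph{triangular} if, on some open set, there are
independent functions $F^1(q),\dots,F^k(q)$, $0<k<N$, whose time derivatives
depend only on the $F^i$ and their $x$-derivatives. We call (\ref{sys})
\emph{non-triangular} if for no fixed $t$ is the frozen system
$q^i_\tau=b^i_jq^j_{xxx}+s^i_{jk}(t)q^jq^k_x$ triangular. Thus a coupling through
$y$ alone does not count. We assume that at each $t$
\begin{equation}\tag{H}
bz\ \text{is not nilpotent},\qquad\text{or}\qquad \operatorname{rank}b=1\ \text{and}\ z\ne0 .
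\end{equation}
For $N=2$ and non-zero degenerate $b$, every operator of order two satisfies (H).
Remark 3 shows that (H) cannot be omitted. We do not assume that $b$ is
degenerate; this will follow.

The results are Propositions 2--4. The normal forms in Proposition 4 are known
integrable systems, attached to Schr\"odinger potentials that are rational in the
spectral parameter. Fixed poles are due to Antonowicz and Fordy \cite{AF},
movable poles to Pavlov \cite{PAV}, and the general family to Bolsinov, Konyaev
and Matveev \cite{BKM}. What is proved here is that (\ref{crit}) forces these
systems, which of them occur, and which time dependence is possible. Chains of
closed forms $\ell A^k$ are a standard tool going back to Magri (see \cite{BKM}),
and the link between linear Nijenhuis operators and right-symmetric algebras is
explained in \cite{KON}.

\section*{INTEGRABILITY CONDITIONS}

A substitution $q\to M(t)q$ removes $y$. It preserves (\ref{rec}), (H) and
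non-triangularity. So we put $y=0$ and let $b$ depend on $t$. For vectors $q,p$
write
\begin{gather*}
s(q,p)^i=s^i_{jk}q^jp^k,\qquad a(q,p)^i=a^i_{jk}q^kp^j,\qquad c(q,p)^i=c^i_{jk}q^kp^j,\\
s(q,p)=S(q)p=\tilde S(p)q,\qquad a(q,p)=A(q)p,\qquad c(q,p)=C(q)p=C_pq,
\end{gather*}
and $\omega(q,p)=z\big(s(q,p)-s(p,q)\big)$. Then
$K'=bD^3+S(q)D+\tilde S(q_x)$. The following is an index-free form of the
conditions in \cite{T1}.

\medskip
{\bf Proposition 1:} Equation (\ref{crit}) is equivalent to the algebraic
conditions
\begin{equation}\label{com}
\begin{gathered}
{}[b,z]=[C_p,b]=[C_p,S(q)]=[A(q),S(q)]=0,\\
C_ps(q,q)=s(C_pq,q),\qquad c\big(r,s(q,p)-s(p,q)\big)=0,
\end{gathered}
\end{equation}
\begin{subequations}\label{lin}
\begin{align}
b\,a(q,p)&=z\,s(q,p)-b\,c(q,p)-\tfrac23\omega(q,p),\label{A}\\
a(bq,p)&=2b\,c(q,p)+\tfrac13\omega(q,p),\label{B}\\
a(q,bp)&=s(q,zp)-b\,c(q,p)-\tfrac23\omega(q,p),\label{Cc}\\
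s(zq,p)&=c(p,bq)+2b\,c(p,q)-\omega(q,p),\label{Dd}
\end{align}
\end{subequations}
\begin{multline}\label{quad}
a(s(q,r),p)+a(q,s(p,r))=s(q,a(r,p))+s(a(q,p),r)\\+s(q,c(r,p))-c(r,s(q,p)),
\end{multline}
together with
\begin{equation}\label{hw}
\begin{gathered}
{}[h,b]=[h,S(q)]=[h,\tilde S(q)]=0,\qquad bh_{xx}=0,\qquad h_t=0,\\
\dot w=0,\qquad w\big(s(q,p)-s(p,q)\big)=0,
\end{gathered}
\end{equation}
\begin{equation}\label{ode}
\dot z=3bh_x+[b,w],\qquad \dot A(q)=S(q)h_x+[S(q),w],\qquad \dot C_p=S(wp).
\end{equation}

{\it Proof.} With $\Sigma=C(q_x)+w$ we have
\begin{multline*}
[K',\Sigma D^{-1}]=K'(\Sigma)D^{-1}-\Sigma D^{-1}(\tilde S-S)(q_x)\\
+[b,\Sigma]D^2+3b\Sigma_xD+3b\Sigma_{xx}+[S(q),\Sigma].
\end{multline*}
The negative powers of $D$ in (\ref{crit}) vanish exactly when
$\Sigma(\tilde S-S)(r)=0$ for all $r$ and $\Sigma_t=K'(\Sigma)$. This gives the
conditions on $c$ in (\ref{com}), those on $w$ in (\ref{hw}), and the equation
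for $\dot C_p$. The terms $qD^3$, $q_xD^2$, $q_{xx}D$ and $q_{xxx}$ give, with
all omitted arguments equal to $q$,
\begin{gather*}
bA-Ab=zS-Sz,\qquad 3bA+bC-Cb=2zS+z\tilde S-\tilde Sz,\\
3bA+3bC=zS+2z\tilde S,\qquad A(bq)=bA+3bC-z\tilde S .
\end{gather*}
The third equation is (\ref{A}). Combining it with the fourth, first and second
gives (\ref{B}), (\ref{Cc}) and (\ref{Dd}). The terms $D^5$, $qqD$ and $qq_x$
give $[b,z]=0$, $[A(q),S(q)]=0$ and (\ref{quad}). The remaining terms contain
$h$, $w$, $\dot z$ or $\dot A$ and give the rest. \hfill$\square$

\medskip
Conditions (\ref{com})--(\ref{quad}) survive multiplying $(b,s)$ and $(z,a,c)$ by
two non-zero constants. We call this \emph{rescaling}.

\section*{CLASSIFICATION}

Let $a$ be a product on $\C^N$, and put $\mathcal R_p=a(\cdot,p)$. Let $\ell$ be
a covector and $e$ a vector with $\ell(e)=1$. We call $(a,\ell,e)$
\emph{admissible} if
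\begin{itemize}
\item[(T1)] $[\mathcal R_p,\mathcal R_r]=\mathcal R_{a(r,p)-a(p,r)}$, that is, $a$ is right-symmetric;
\item[(T2)] $\ell a(q,p)=\ell a(p,q)$;
\item[(T3)] $A(e)=2e\otimes\ell$, where $(e\otimes\ell)p=\ell(p)e$;
\item[(T4)] $\ell,\ell A(q),\dots,\ell A(q)^{N-1}$ are independent for generic $q$.
\end{itemize}
Put $u=\ell(q)$ and $S(q)=A(q)+uI$. An admissible triple gives the following
systems and operators.

\noindent{\bf i)} The autonomous system
\begin{equation}\label{I}
q_t=K_0(q)=e\,u_{xxx}+S(q)q_x,\qquad R_0=e\otimes\ell\,D^2+A(q)+q_x\otimes\ell\,D^{-1}.
\end{equation}
{\bf ii)} If $S(\epsilon)=I$ for some vector $\epsilon$, the cylindrical system
\begin{equation}\label{II}
q_t=K_0(q)+\frac{S(q)\epsilon-2q}{2t},\qquad R=tR_0+\frac x3+\frac12\,\epsilon\otimes\ell\,D^{-1}.
\end{equation}

{\bf Proposition 2:} Let $N\ge2$. Suppose that (\ref{sys}) is non-triangular and
has a recursion operator (\ref{rec}) satisfying (H). Then, locally in $t$, a
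substitution $q\to M(t)q$, a change of $t$ and a replacement $R\to c_1R+c_0$
bring the system and its operator to (\ref{I}) or (\ref{II}). Conversely,
(\ref{I}) and (\ref{II}) are non-triangular and satisfy (\ref{crit}).

\medskip
The proof occupies parts a) and b).

\subsection*{a) Solution of the algebraic conditions}

In this part $t$ is fixed.

\medskip
{\bf Lemma 1:} Assume (\ref{com})--(\ref{quad}), (H) and non-triangularity. After
rescaling, there are a covector $\phi\ne0$ and numbers $G_0,\eta\in\{0,1\}$ such
that
\begin{equation}\label{phi}
\begin{gathered}
\phi b=\phi z=G_0\phi,\qquad \phi C_p=\eta\phi(p)\phi,\\
\phi s(q,p)=\phi s(p,q),\qquad \phi S(q)=\phi A(q)+\eta\phi(q)\phi .
\end{gathered}
\end{equation}

{\it Proof. Case 1: $bz$ is not nilpotent.} Among the joint eigenvalues
$(\beta,\zeta)$ of $b,z$ with $\beta\zeta\ne0$, choose one with least $|\beta|$
and rescale it to $(1,1)$. Let $\Phi$ be the space of covectors with
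$\phi b=\phi z=\phi$, and take $\phi\in\Phi$.

For a bilinear form $f$, let $f'$ be its transpose. Put $(b_1f)(q,p)=f(bq,p)$ and
$(b_2f)(q,p)=f(q,bp)$, and define $z_1,z_2$ likewise. These four operators
commute. Set $\sigma=\phi s$, $\gamma=\phi c$ and $\delta=\sigma-\sigma'$. By
(\ref{com}), $b_1\gamma=\gamma$ and $b_2\gamma'=\gamma'$. By (\ref{A}),
$\phi a=\sigma-\gamma-\frac23\delta$. Hence (\ref{B}), (\ref{Dd}), their
transposes and (\ref{Cc}) become
\begin{equation}\label{sig}
\begin{gathered}
3b_1\sigma=9\gamma+(1+2b_1)\delta,\qquad 3b_2\sigma=9\gamma'+(b_2-1)\delta,\\
z_1\sigma=(b_1+2)\gamma'-\delta,\qquad z_2\sigma=(b_2+2)\gamma+(1+z_2)\delta,\\
(b_2-z_2)\sigma=(b_2-1)(\gamma+\tfrac23\delta).
\end{gathered}
\end{equation}
We eliminate $\sigma$ from the last equation and transpose the result. We also
compute each of $b_1b_2\sigma$, $z_1z_2\sigma$ and $b_1z_1\sigma$ in two ways.
This gives
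\begin{subequations}\label{R}
\begin{align}
(b_2+3z_2+2)\delta&=9\gamma'-3(2b_2+1)\gamma,\label{R1}\\
(b_1+3z_1+2)\delta&=3(2b_1+1)\gamma'-9\gamma,\label{R2}\\
(b_1+b_2+b_1b_2)\delta&=9(b_1\gamma'-b_2\gamma),\label{R3}\\
(z_1+z_2+z_1z_2)\delta&=z_2(b_1+2)\gamma'-z_1(b_2+2)\gamma,\label{R4}\\
(z_1+3b_1+2b_1z_1)\delta&=3b_1(b_1+2)\gamma'-9z_1\gamma.\label{R5}
\end{align}
\end{subequations}

Consider the pairs of forms $(\hat\gamma,\hat\delta)$ with
$b_1\hat\gamma=\hat\gamma$ that solve (\ref{R}) with $\gamma'$ replaced by $0$.
We claim that the only such pair is zero. Otherwise some such pair is a joint
eigenvector of the four operators, which we may then treat as numbers.
\begin{itemize}
\item If $\hat\gamma=0$, then (\ref{R2}) and (\ref{R5}) give $(z_1+1)^2=0$. So
$z_1+z_2+z_1z_2=-1$, contrary to (\ref{R4}).
\item If $\hat\gamma\ne0$, then $b_1=1$, and (\ref{R2}), (\ref{R5}) give $z_1=1$
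and $\hat\delta=-\frac32\hat\gamma$. Now (\ref{R3}) gives $b_2=\frac14$ and
(\ref{R1}) gives $z_2=\frac14$. This contradicts the choice of $\beta$.
\end{itemize}
The claim applies to $\big((b_2-1)\gamma,(b_2-1)\delta\big)$. Together with
transposition, it shows that $b_1$ and $b_2$ both fix $\gamma,\gamma',\delta$.

Now (\ref{R3}) reads $\delta=3(\gamma'-\gamma)$. Then (\ref{R1}) and (\ref{R2})
give $z_2\delta=z_1\delta=0$, and (\ref{R5}) gives $z_1\gamma=\gamma$. Hence
$z_2\gamma'=\gamma'$, and (\ref{R4}) yields $\gamma=\gamma'$ and $\delta=0$.

The relations $b_1\gamma=z_1\gamma=\gamma$ say that $\Phi C_p\subset\Phi$. The
second equation of (\ref{sig}) says that $\phi S(q)b=3\phi C_q$ on $\Phi$. Since
$C_p$ commutes with $S(q)b$, the $C_p$ commute with each other on $\Phi$. Take
for $\phi$ a joint eigenvector, $\phi C_p=\ell(p)\phi$. Symmetry of $\gamma$
forces $\ell=\eta\phi$, and we scale $\phi$ so that $\eta\in\{0,1\}$. Then
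(\ref{phi}) holds with $G_0=1$.

{\it Case 2: $b=e\otimes\psi$, $z\ne0$ and $bz$ is nilpotent.} Since $C_p$
commutes with $b$, there is a covector $\ell$ with $C_pe=\ell(p)e$ and
$\psi C_p=\ell(p)\psi$. By (\ref{B}), the skew map $\omega$ vanishes whenever one
argument lies in the hyperplane $\ker\psi$. So $\omega=0$, and (\ref{A}) gives
$zs(q,p)\in\C e$. Also $ze\in\C e$, because $[b,z]=0$. The vector $e$ and the
values of $s$ span $\C^N$, for otherwise a linear function of $q$ would be
constant in time. Hence $z=e\otimes\phi$ with $\phi\neq0$.

Suppose that some $p$ has $\phi(p)=1$ and $\psi(p)=0$. Then (\ref{Cc}), and
(\ref{Dd}) with $p,q$ interchanged, show that $s(q,e)$ and $s(e,q)$ lie in
$\C e$. So $q$ modulo $e$ satisfies a closed system, which is excluded. Thus we
may rescale to $b=z=e\otimes\phi$, and $\phi(e)=0$ by nilpotency. Taking
$q\in\ker\phi$ in (\ref{Dd}) gives $\ell=\eta\phi$, and we scale $\phi$ as
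before. Now $\omega=0$ and (\ref{A}) give (\ref{phi}) with $G_0=0$.
\hfill$\square$

\medskip
{\bf Lemma 2:} Assume (\ref{com})--(\ref{quad}) and (\ref{phi}). Put $u=\phi(q)$
and $\theta_k=\phi A(q)^k$. Then $\theta_k=df_k$ for homogeneous polynomials
$f_k$ with $f_0=u$, and
\begin{equation}\label{th}
\theta_kS(q)=\theta_{k+1}+\eta u\theta_k,\qquad \theta_kC_p=\eta\phi(p)\theta_k,\qquad
\theta_kb=\theta_kz=G_k\phi .
\end{equation}
For $k\ge1$ the functions $G_k$ satisfy
\begin{equation}\label{G}
dG_k=2\eta\sum_{i+j=k-1}G_i\theta_j,\qquad kG_k=2\eta\sum_{i+j=k-1}(j+1)G_if_j .
\end{equation}

{\it Proof.} Write $A=A(q)$, $\bar s(q,p)=s(q,p)-\eta\phi(q)p$ and
$\bar S=S(q)-\eta uI$. Since $\phi\bar S=\phi A$ and $[A,\bar S]=0$, we have
$\theta_k=\phi\bar S^k$. This gives the first two identities in (\ref{th}).

Let $H_k(r,p)=(\partial_r\theta_k)p$, where $\partial_r$ is the derivative in the
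direction $r$. Differentiating $\theta_{k+1}=\theta_kA=\theta_k\bar S$ gives
\[
\theta_ka(r,p)=H_{k+1}(r,p)-H_k(r,Ap),\qquad
\theta_k\bar s(r,p)=H_{k+1}(r,p)-H_k(r,\bar Sp).
\]
Apply $\theta_k$ to (\ref{quad}) and substitute $s(q,p)=\bar s(q,p)+\eta\phi(q)p$.
The terms with a factor $\eta$ cancel, leaving
\[
\theta_ka(\bar Sr,p)+\theta_{k+1}\bar s(p,r)=\theta_{k+1}a(r,p)+\theta_k\bar s(Ap,r).
\]
In terms of the $H_k$ this reads
\begin{multline*}
H_{k+1}(\bar Sr,p)-H_k(\bar Sr,Ap)+H_{k+2}(p,r)-H_{k+1}(p,\bar Sr)\\
=H_{k+2}(r,p)-H_{k+1}(r,Ap)+H_{k+1}(Ap,r)-H_k(Ap,\bar Sr).
\end{multline*}
So $H_{k+2}$ is symmetric if $H_k$ and $H_{k+1}$ are. Since $H_0=0$ and
$H_1=\phi\bar s$ is symmetric, all $\theta_k$ are closed. We take
$f_k=\theta_kq/(k+1)$.

Let $k\ge1$ and suppose that $\theta_ib=\theta_iz=G_i\phi$ for $i<k$. Then
$\theta_i\omega=0$, and (\ref{B}) gives $\theta_iA(br)=2\eta G_i\phi(r)\phi$.
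Therefore, for a constant vector $r$,
\[
d(\theta_kbr)=H_k(br,\cdot)=\sum_{i+j=k-1}\theta_iA(br)A^j
=2\eta\phi(r)\sum_{i+j=k-1}G_i\theta_j .
\]
The function $\theta_kbr$ is homogeneous of degree $k$, so Euler's identity gives
$\theta_kb=G_k\phi$ and (\ref{G}). Applying $\theta_{k-1}$ to (\ref{Cc}) gives
$\theta_kb=\theta_kz$. \hfill$\square$

\medskip
{\bf Lemma 3:} Up to rescaling, the non-triangular solutions of
(\ref{com})--(\ref{quad}) satisfying (H) are exactly
\begin{equation}\label{sol}
b=z=e\otimes\ell,\qquad C_p=\ell(p)I,\qquad S(q)=A(q)+\ell(q)I,
\end{equation}
with $(a,\ell,e)$ admissible. The data (\ref{sol}) solve
(\ref{com})--(\ref{quad}) as soon as (T1)--(T3) hold.

\medskip
{\it Proof.} First put $z=b$, $C_p=\ell(p)I$ and $S(q)=A(q)+\ell(q)I$, with $b$
arbitrary. Then (\ref{com}) becomes (T2), (\ref{quad}) becomes (T1), and
(\ref{lin}) becomes
\begin{equation}\label{zb}
\begin{gathered}
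2b\big(a(q,p)-a(p,q)\big)=\ell(q)bp-\ell(p)bq,\\
2a(bq,p)=3\ell(p)bq+\ell(q)bp .
\end{gathered}
\end{equation}
For $b=e\otimes\ell$ these two equations are (T2) and (T3).

Now take a non-triangular solution satisfying (H). By Lemmas 1 and 2, the frozen
system implies
\[
f_{k,\tau}=G_ku_{xxx}+f_{k+1,x}+\eta uf_{k,x},
\]
where each $G_k$ is a polynomial in the $f_j$. Whenever a family of the $f_k$ is
closed under these equations, a maximal independent subfamily satisfies a closed
system near a generic point. Its size must therefore be $0$ or $N$.

If $G_0=0$, then all $G_k$ vanish, so all $df_k$ annihilate the image of $b$.
The family $\{f_k\}_{k\ge0}$ then has rank strictly between $0$ and $N$, which is
impossible. If $G_0=1$ and $\eta=0$, the same argument applies to
$\{f_k\}_{k\ge1}$, unless $f_1=0$. In that case $u_\tau=u_{xxx}$ is closed. Hence
$G_0=\eta=1$, and the $\theta_k$ span all covectors at a generic point. This is
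(T4) for $\ell=\phi$, and (\ref{th}) gives (\ref{sol}).

Conversely, let the triple be admissible, and let $F=(F^1,\dots,F^k)$ satisfy a
closed system. Linearizing at constant solutions gives
\[
dF\,b=\Lambda_1(F)\,dF,\qquad dF\,S(q)=\Lambda_2(F)\,dF
\]
for some matrices $\Lambda_1,\Lambda_2$. If $dF(e)\not\equiv0$, the first
equation puts $\ell$ in the span of the $dF^i$. The second equation and (T4) then
give $k=N$. If $dF(e)\equiv0$, differentiating the second equation along $e$
gives $dF\,S(e)=0$. As $S(e)=I+2b$ is invertible, $k=0$. \hfill$\square$

\subsection*{b) Dependence on time}

By Lemma 3, at each $t$ we have
\begin{gather*}
z=e\otimes\ell,\qquad \ell(e)\ne0,\qquad C_p=\ell(p)I,\qquad A(e)=2z,\\
b=\rho z,\qquad S(q)=\rho\big(A(q)+\ell(q)I\big),
\end{gather*}
with $\rho\ne0$. These formulas show that $\ell,e,\rho$ are holomorphic in $t$.
Multiply $R$ by a constant so that $\ell(e)=1$ at a chosen instant $t_0$. Take
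$\tau=\int_{t_0}^t\rho\,dt$ as the new time, so that $\rho=1$. A subscript $0$
will mark values at $\tau=0$.

The matrix $h$ commutes with $b$, so $\ell$ is a left eigenvector of $h$. It also
commutes with $S(q)$, so it is scalar by (T4). By (\ref{hw}), after subtracting a
constant from $R$, we have $h=h_1x$ with $h_1$ constant. Thus (\ref{ode}) becomes
\begin{equation}\label{ode2}
\dot z=3h_1z+[z,w],\qquad \dot A(q)=h_1S(q)+[S(q),w],\qquad S(wp)=\dot\ell(p)I .
\end{equation}

We need the following fact:
\begin{equation}\label{fact}
\text{if }S(r)=\nu I,\text{ then }\ell(r)=\nu/3,\text{ and }\nu=0\text{ only for }r=0 .
\end{equation}
Indeed, $S(e)=2z+\ell(e)I$, so
$\nu\ell(e)=\ell S(r)e=\ell S(e)r=3\ell(e)\ell(r)$. If $\nu=0$, then $A(r)=0$, so
$d(\theta_kr)=H_k(r,\cdot)=0$. By homogeneity $\theta_kr=0$ for $k\geq1$, and
also $\theta_0r=0$. Hence $r=0$ by (T4).

\emph{Suppose that $w=0$.} Then $\dot\ell=0$ and $\dot e=3h_1e$. Differentiating
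$A(e)=2z$ gives $h_1S(e)=0$, so $h_1=0$. All coefficients are constant, and we
obtain (\ref{I}).

\emph{Suppose that $w\ne0$.} By (\ref{ode2}) and (\ref{fact}),
$w=\epsilon\otimes\chi$ with $\epsilon,\chi$ constant and
$S(\epsilon)=\nu(\tau)I$, $\nu\ne0$. Normalize $\nu(0)=1$. Then
$\dot\ell=\nu\chi$, and the equation for $z$ reads
\[
\dot e\otimes\ell+\nu e\otimes\chi
=3h_1e\otimes\ell+\tfrac13\nu e\otimes\chi-\chi(e)\,\epsilon\otimes\ell .
\]
Evaluating on $\ker\ell$ shows that $\chi=\kappa\ell_0$ with a constant
$\kappa\ne0$. Differentiating $\ell(\epsilon)=\frac13\nu$ and
$A(\epsilon)=\frac23\nu I$ gives $\dot\nu=\kappa\nu$ and $h_1=\frac23\kappa$.

Now (\ref{ode2}) is a linear system of ordinary differential equations for
$z,A,\ell$. Put $Eq=S_0(q)\epsilon$ and $g=\exp(\kappa\tau E)$. We have
$E\epsilon=\epsilon$, $\ell_0E=\ell_0$ and $Ee_0=\epsilon+\frac23e_0$. Hence $g$
commutes with $w$, and $[z_0,E]=[z_0,\epsilon\otimes\ell_0]$. Setting
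$r=\epsilon$ in (\ref{quad}) gives
\[
A_0(Eq)+[A_0(q),E]=\tfrac23S_0(q)+[S_0(q),\epsilon\otimes\ell_0].
\]
These identities show that the unique solution is
\begin{equation}\label{flow}
z=\exp(2\kappa\tau)\,g^{-1}z_0g,\qquad A(q)=g^{-1}A_0(gq)g,\qquad \ell=\ell_0g .
\end{equation}
In the variables $\exp(-2\kappa\tau)gq$ and $t=\exp(2\kappa\tau)/(2\kappa)$, the
system and the operator $R/(2\kappa)$ take the form (\ref{II}).

Conversely, (\ref{I}) satisfies Proposition 1 by Lemma 3. For (\ref{II}), start
from an admissible triple with $S_0(\epsilon)=I$, and use (\ref{flow}) with
$h=\frac23\kappa x$ and $w=\kappa\epsilon\otimes\ell_0$. At each $\tau$ these data
are, up to a linear change of $q$ and rescaling, of the form (\ref{sol}). They
also satisfy (\ref{hw}) and (\ref{ode2}). Non-triangularity follows from Lemma 3.
This proves Proposition 2. \hfill$\square$

\subsection*{c) Transformability and normal forms}

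By a point transformation we mean a locally invertible change
\begin{equation}\label{pt}
\tilde t=\tilde t(t),\qquad \tilde x=\tilde x(x,t),\qquad \tilde q=\tilde q(x,t,q).
\end{equation}
The next statement extends the classical transformation of the cylindrical KdV
equation \cite{HIR}, which was applied to unital Jordan algebras in \cite{GKT}.

\medskip
{\bf Proposition 3:} The substitution
\begin{equation}\label{cyl}
q(x,t)=T^2Q(X,T)+TX\epsilon,\qquad x=-X/T,\qquad t=1/(2T^2)
\end{equation}
takes (\ref{II}) to $Q_T=K_0(Q)$. Hence every system in Proposition 2 is point
equivalent to an autonomous one.

\medskip
{\it Proof.} Since $Q=T^{-2}q-T^{-1}X\epsilon$ and $S(\epsilon)=I$,
\begin{align*}
Q_T&=-T^{-5}q_t-2T^{-3}q+XT^{-4}q_x+XT^{-2}\epsilon,\\
K_0(Q)&=-T^{-5}K_0(q)-T^{-3}S(q)\epsilon+XT^{-4}q_x+XT^{-2}\epsilon .
\end{align*}
Equality of the two expressions is (\ref{II}). \hfill$\square$

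\medskip
To a partition of $N-1$ we assign integers $n_0\ge0$ and $n_1,\dots,n_k\ge1$. Here
$n_0$ counts the parts equal to $1$, and $n_1+1,\dots,n_k+1$ are the other parts.
Put
\begin{equation}\label{U}
U(\lambda)=\frac{\prod_{i=1}^{N-k}(\lambda-\lambda_i)}
{\lambda^{n_0}\prod_{j=1}^k(\lambda-\mu_j)^{n_j}},\qquad
2u=\sum_i\lambda_i-\sum_jn_j\mu_j,
\end{equation}
and consider the $N$ equations
\begin{equation}\label{NF}
\lambda_{i,t}=(\lambda_i+u)\lambda_{i,x}+\frac{2u_{xxx}}{U_\lambda(\lambda_i)},\qquad
\mu_{j,t}=(\mu_j+u)\mu_{j,x}.
\end{equation}

{\bf Proposition 4:} Near a generic point, each system in Proposition 2 is point
equivalent to (\ref{NF}) for exactly one partition of $N-1$. Every partition
occurs. The number of inequivalent systems with $N$ components is therefore the
number of partitions of $N-1$.

\medskip
{\it Proof. Reduction to (\ref{NF}).} By Proposition 3 it suffices to treat
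(\ref{I}). Assume at first only (T1)--(T3), so that Lemma 2 applies with
$\phi=\ell$ and $G_0=\eta=1$. Define a rational function of $\lambda$ by
\[
\frac1U=\ell(\lambda-A)^{-1}e=\sum_{i\ge0}G_i\lambda^{-i-1}.
\]
By (\ref{G}),
\begin{equation}\label{dU}
U=\lambda-2u+O(\lambda^{-1}),\qquad dU=-2U\,\ell(\lambda-A)^{-1}.
\end{equation}
Applying $dU$ to (\ref{I}) gives
\begin{equation}\label{lax}
U_t=-2u_{xxx}+(\lambda+u)U_x+2u_xU .
\end{equation}

Near a generic point write $U=\lambda^{m_0}\prod_{i=1}^n(\lambda-r_i)^{m_i}$,
where the $r_i(q)$ are distinct and non-zero and $m_i\ne0$ for $i\ge1$. The $r_i$
are homogeneous of degree one, so $dr_i\ne0$. By (\ref{dU}),
\[
\ell(\lambda-A)^{-1}=\frac12\sum_{i=1}^n\frac{m_i\,dr_i}{\lambda-r_i}.
\]
Thus the $dr_i$ are left eigenvectors of $A$ with distinct eigenvalues $r_i$, and
they span the same space as the covectors $\ell A^j$. Consequently
\begin{equation}\label{count}
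\text{(T4) holds if and only if }n=N .
\end{equation}

If $n=N$, the $r_i$ are local coordinates and form the whole spectrum of $A$,
which is simple. So the poles of $1/U$ are simple and lie among the $r_i$. This
gives $m_0\le0$ and $m_i\le1$, so $U$ has the form (\ref{U}). Since
$U\sim\lambda$ at infinity, $N-1=n_0+\sum_{j\geq1}(n_j+1)$. Evaluating (\ref{lax})
at the zeros of $U$, and taking its leading terms at the $\mu_j$, gives
(\ref{NF}). The change of variables is algebraic and has dense image, so two
systems with the same partition are equivalent.

{\it Uniqueness of the partition.} Write $q=ue+v$ with $v\in\ker\ell$. By (T2) and
(T3), the $v$-component of (\ref{I}) is
\[
v_t=\big(B(v)+u\big)v_x+u_xA(v)e,
\]
where $B(v)$ is the diagonal block of $A(q)$ on $\ker\ell$. By Cramer's rule,
\[
\det(\lambda-B)=\frac{\det(\lambda-A)}U=\lambda^{n_0}\prod_{j=1}^k(\lambda-\mu_j)^{n_j+1}.
\]
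Let (\ref{pt}) relate two systems (\ref{I}). Comparing third derivatives, we see
that $\partial\tilde q/\partial q$ conjugates $e\otimes\ell$ into a multiple of
$\tilde e\otimes\tilde\ell$. Hence $\tilde u=\tilde u(x,t,u)$ and
$\tilde v=\tilde v(x,t,v)$. Comparing coefficients of $v_x$, we find that
$\tilde B+\tilde u$ is conjugate to $\alpha(x,t)(B+u)+\beta(x,t)$ with
$\alpha\ne0$. The eigenvalues $u+\mu_j$ of $B+u$ depend on $v$ and have
multiplicities $n_j+1$. The eigenvalue $u$ does not depend on $v$ and has
multiplicity $n_0$. So the two partitions agree.

{\it Existence.} Let $W=W_0\oplus\dots\oplus W_k$ be the direct sum of the algebras
\[
W_0=\xi\C[\xi]/(\xi^{n_0+1}),\qquad W_j=\C[\xi]/(\xi^{n_j+1})\quad(j\ge1).
\]
Its dimension is $N-1$. Put $d_0=n_0+1$ and $d_j=n_j$ for $j\geq1$. On $W_j$, let
$\langle v,v'\rangle$ be the coefficient of $\xi^{d_j}$ in the product of
polynomial representatives, and let $\Delta=(2/d_j)\,\xi\partial_\xi$. Different
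summands are orthogonal. Then $\Delta$ is a derivation, and
\begin{equation}\label{frob}
\langle vv',v''\rangle=\langle v,v'v''\rangle,\qquad
\langle\Delta v,v'\rangle+\langle v,\Delta v'\rangle=2\langle v,v'\rangle .
\end{equation}
On $\C\oplus W$ take $e=(1,0)$, $\ell(u,v)=u$ and
\[
a\big((u,v),(u',v')\big)=\big(2uu'+\langle v,v'\rangle,\ u'\Delta v+vv'\big).
\]
Conditions (T2) and (T3) are clear. Condition (T1) amounts to
\begin{equation}\label{two}
[\mathcal R_{v'},\mathcal R_{v''}]=0,\qquad
[\mathcal R_e,\mathcal R_{v'}]=\mathcal R_{\Delta v'}\qquad(v',v''\in W),
\end{equation}
and these follow from (\ref{frob}). The system is
\[
u_t=u_{xxx}+3uu_x+\langle v,v_x\rangle,\qquad v_t=(u+v)v_x+u_x\Delta v .
\]
The Schur complement formula gives
\[
U=\lambda-2u-\big\langle v,(\lambda-v)^{-1}\Delta v\big\rangle .
\]
Let $v_0+v_1\xi+\cdots$ be the component of $v$ in $W_j$. For $j\ge1$ it
contributes one pole, with leading term
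$-(2/d_j)v_0v_1^{n_j}(\lambda-v_0)^{-n_j}$. For $j=0$ and $n_0\ge1$ the leading
term is $-(2/d_0)v_1^{n_0+1}\lambda^{-n_0}$. So $U$ has the required poles and
$1+\sum_{j\ge0}n_j=N-k$ zeros. Because $-2u$ is an additive constant in $U$, these
zeros are simple and non-zero for generic $u$. By (\ref{count}), (T4) holds.
\hfill$\square$

\medskip
For $N=2,3,4,5,6$ there are thus $1,2,3,5,7$ systems. The one for $N=2$ is the Ito
system.

\medskip
{\bf Remark 1:} If $S(\epsilon)=I$, translation along $\epsilon$ shifts $\lambda$
in $U$, so $n_0=0$. Hence (\ref{II}) does not occur for $N=2$. It does occur for
every $N\ge3$. Take $W=W_0$ of dimension $N-2$, and on $\C^2\oplus W$ take
$e=(1,0,0)$, $\ell=u$ and
\begin{multline*}
a\big((u,\mu,v),(u',\mu',v')\big)=\big(2uu'+\langle v,v'\rangle,\ \mu\mu',\\
u'\Delta v+\mu'(v-\tfrac12\Delta v)+(\mu+v)v'\big).
\end{multline*}
Here $\mathcal R_{(0,1,0)}=I-\frac12\mathcal R_e$, so (T1) again reduces to
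(\ref{two}), which follows from (\ref{frob}). Conditions (T2) and (T3) are clear.
Now $U=\lambda-2u-\langle v,(\lambda-\mu-v)^{-1}\Delta v\rangle$ has a pole of
order $N-2$ at $\mu$, and (\ref{count}) gives (T4). Finally,
$\epsilon=(\frac13,\frac23,0)$ satisfies $S(\epsilon)=I$. For $N=3$, system
(\ref{II}) is
\begin{equation}\label{ex}
\begin{aligned}
u_t&=u_{xxx}+3uu_x+vv_x-\frac u{2t},\\
\mu_t&=(u+\mu)\mu_x+\frac{u-2\mu}{3t},\\
v_t&=(u+\mu)v_x+\Big(u_x+\frac{\mu_x}2\Big)v-\frac{2v}{3t}.
\end{aligned}
\end{equation}

{\bf Remark 2:} Put $v=0$, $u=\frac13t^{-1/2}\hat u$ and
$\mu=\frac13t^{-2/3}\hat v$ in (\ref{ex}). The result is
\[
\hat u_t=\hat u_{xxx}+t^{-1/2}\hat u\hat u_x,\qquad
\hat v_t=\tfrac13\big(t^{-1/2}\hat u\hat v_x+t^{-2/3}\hat v\hat v_x+t^{-5/6}\hat u\big).
\]
This is the third non-autonomous system of the class $b(1)$ in \cite{T1}, where it
is stated to have no autonomous form. However, (\ref{cyl}) belongs to the class of
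transformations used there, and takes it to $u_t=u_{xxx}+3uu_x$,
$\mu_t=(u+\mu)\mu_x$. That statement therefore fails for this system.

\medskip
{\bf Remark 3:} Proposition 2 is false without (H). Take $q=(\psi,u,v)$, $\ell=u$
and
\[
b=z=\begin{pmatrix}0&0&0\\1&0&0\\0&1&0\end{pmatrix},\qquad
A(q)=\frac12\begin{pmatrix}0&-\psi&0\\ v&3u&\psi\\ 0&4v&0\end{pmatrix}.
\]
Conditions (T1), (T2) and (\ref{zb}) hold, as one checks on the three basis
vectors. So $bD^2+A(q)+q_x\otimes\ell\,D^{-1}$ is a recursion operator of
\begin{gather*}
\psi_t=u\psi_x-\tfrac12\psi u_x,\qquad
u_t=\psi_{xxx}+\tfrac52uu_x+\tfrac12(\psi v)_x,\\
v_t=u_{xxx}+uv_x+2vu_x .
\end{gather*}
The differentials of a closed subsystem span a $b$-invariant space. The only
proper candidates are thus $\{\psi\}$ and $\{\psi,u\}$, and neither is closed. The
system is non-triangular, yet $b$ has rank two. We do not classify the systems
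that violate (H).

\medskip
Time-dependent solutions of (\ref{crit}) need not map symmetries to symmetries
\cite{SW}. The integrability of the systems in Proposition 2 does not depend on
this. Equation (\ref{lax}) is the compatibility condition of
\[
\psi_{xx}=\tfrac14U\psi,\qquad \psi_t=(\lambda+u)\psi_x-\tfrac12u_x\psi .
\]
Moreover, (\ref{NF}) is a Type IV system of \cite{BKM}, with $m(\lambda)$
proportional to $\lambda^{n_0}$. Theorem 1 of that paper gives every Type IV
system infinite hierarchies of commuting local symmetries and of local
conservation laws.

\end{document}
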